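\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mo}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\exc}{\mathrm{Exc}}
\newcommand{\nqklt}{\mathrm{Nqklt}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Fundamental groups in the log canonical MMP]
{Fundamental groups in the minimal model program for log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
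\subjclass[2020]{Primary 14E30; Secondary 14F35, 14J45}
\keywords{fundamental groups, Fano contractions, flips,
log canonical singularities, quasi-log canonical pairs}

\begin{abstract}
We prove that all fibers of a Fano contraction of a quasi-log canonical
pair are simply connected. Hence extremal contractions of log canonical
pairs preserve the fundamental group. So does every flip whose flipping
locus contains no lc center, while other flips may enlarge the group.
\end{abstract}
\maketitle

\section*{Introduction}
The fundamental group is a birational invariant of complex projective
manifolds. The minimal model program (MMP) leaves the category of
manifolds, so one needs to know how much of this invariance survives on
singular varieties. For Kawamata log terminal pairs nothing is lost.
Koll\'ar showed that a resolution does not change the algebraic
fundamental group (\cite[Section~7]{Kol93}). Takayama proved this for
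the topological fundamental group, and also for Fano contractions in
place of resolutions (\cite{Tak03}).

Log canonical singularities behave differently: the projective cone
over an elliptic curve is simply connected, and its resolutions are not.
Here the known results concern contractions to a point. Fano pairs are
simply connected if they are log canonical (\cite[Theorem~6.1]{Fuj17b}),
semi-log canonical (\cite{FLW17}) or, most generally, quasi-log
canonical (\cite{Fuj23}). These theorems apply to a general fiber of a
Fano contraction. They do not apply as they stand to special fibers,
whose singularities may be worse, and for a birational contraction only
the special fibers matter. Thus one is left with the following

\begin{prob}\label{prob}
Are all fibers of a Fano contraction of a log canonical pair simply
connected? Do the steps of the log canonical MMP preserve the
fundamental group?
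\end{prob}

We answer the first question affirmatively, in the generality of
quasi-log canonical pairs and under a weaker assumption than ampleness.

\begin{thm}[see Theorem \ref{thm: fiber}]\label{thm: main}
Let $[X,\omega]$ be a quasi-log canonical pair and $f\colon X\to Y$ a
projective surjective morphism with connected fibers. Assume that
$-\omega$ is nef and log big over $Y$, for example, $f$-ample. Then
every fiber of $f$ is simply connected.
\end{thm}

\noindent This covers log canonical pairs and quasi-projective semi-log
canonical pairs $(X,\Delta)$, with $\omega=K_X+\Delta$. The answer to the
second question depends on the step.

\begin{cor}\label{cor: mmp}
Let $(X,\Delta)$ be a log canonical pair and $f\colon X\to Y$ a
projective morphism such that $f_*\mo_X=\mo_Y$ and $-(K_X+\Delta)$ is
$f$-ample.
\begin{enumerate}
\item[(i)] The homomorphism $\pi_1(X)\to\pi_1(Y)$ is an isomorphism.
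\item[(ii)] If $f$ is a flipping contraction with flip
$f^+\colon X^+\to Y$, then there is a natural surjection
$\pi_1(X^+)\to\pi_1(X)$. It is an isomorphism if $\exc(f)$ contains no
lc center of $(X,\Delta)$.
\end{enumerate}
\end{cor}

The condition on lc centers cannot be dropped, already for threefolds.
For semi-log canonical varieties, a single flip can turn the trivial
group into any finitely presented group (Example~\ref{ex: flip}).

The proof of Theorem~\ref{thm: main} is an induction on the dimension of
$X$. Its analytic part is Lemma~\ref{lem: L2}: on a normal variety, a
fiber is simply connected as soon as its intersection with the non-klt
locus is. We prove this by solving a $\bar\partial$-equation on a
covering space of a neighborhood of the fiber. The method of extending
$L^2$ sections from lifts of a non-klt center is due to Takayama
(\cite{Tak00, Tak03}).

The non-klt locus is in general reducible and non-normal, so the
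induction must be run among quasi-log canonical pairs even if one starts
from a log canonical pair. We pass to the normalization and glue it back
along the smaller strata by the van Kampen theorem. This step follows the
argument of Fujino and W.~Liu for projective Fano pairs
(\cite[Theorem~2.7]{FLW17}).

\medskip

\noindent{\bf Conventions:} All schemes are separated and of finite type
over $\C$, and a variety is an integral scheme. Points are closed points,
and topological notions refer to the associated analytic spaces. A simply
connected space is by definition nonempty and connected. Base points are
suppressed. For the terminology of the MMP, including \emph{lc},
\emph{klt} and \emph{slc}, see \cite{Fuj17a}.

\section{Preliminary}
For an $\R$-divisor $B=\sum_i b_iB_i$ with distinct prime divisors $B_i$,
we write $B^{<0}=\sum_{b_i<0}b_iB_i$, and we define $B^{<1}$ and
$B^{=1}$ in the same way. We call $B$ a \emph{subboundary} if
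$b_i\leq 1$ for all $i$.

\begin{defn}\label{def: qlc}
Let $\omega$ be an $\R$-line bundle on a scheme $X$. A \emph{quasi-log
canonical} (\emph{qlc}) structure on $[X,\omega]$ is a proper morphism
$g\colon Z\to X$ from a globally embedded simple normal crossing pair
$(Z,B_Z)$, with $B_Z$ a subboundary, such that
\[
g^*\omega\sim_\R K_Z+B_Z\quad\text{and}\quad
\mo_X\xrightarrow{\ \sim\ } g_*\mo_Z(\lceil -(B_Z^{<1})\rceil).
\]
The images of the strata of $(Z,B_Z)$ are the \emph{qlc strata}. They
include the irreducible components of $X$, and the remaining ones are the
\emph{qlc centers}. We write $\nqklt(X,\omega)$ for the union of the qlc
centers.
\end{defn}

An lc pair $(X,\Delta)$ gives a qlc pair $[X,K_X+\Delta]$ whose qlc
centers are its lc centers. The analogous statement holds for
quasi-projective slc pairs (\cite[Theorem~1.2]{Fuj14}).

\begin{defn}\label{def: logbig}
Let $[X,\omega]$ be a qlc pair and $f\colon X\to Y$ a projective
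morphism. An $\R$-line bundle on $X$ is \emph{nef and log big over $Y$}
if it is $f$-nef and its restriction to each qlc stratum $W$ is big over
$f(W)$.
\end{defn}

The condition on $W$ is automatic when $W\to f(W)$ is birational.

\medskip

We need the following properties of a qlc pair $[X,\omega]$
(\cite[Section~6.3, in particular Theorems~6.3.5 and 6.3.11]{Fuj17a}):
\begin{enumerate}
\item[(a)] the intersection of two qlc strata is a union of qlc strata,
and $X$ is normal outside $\nqklt(X,\omega)$;
\item[(b)] if $W$ is a union of qlc strata with its reduced structure,
then $[W,\omega|_W]$ is a qlc pair, whose qlc strata are those of
$[X,\omega]$ lying in $W$;
\item[(c)] if moreover $f\colon X\to Y$ is projective and $-\omega$ is
nef and log big over $Y$, then the ideal sheaf of $W$ satisfies
$R^if_*\mathcal I_W=0$ for $i>0$.
\end{enumerate}
The next two theorems allow us to work on a normal, and then on a smooth
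variety.

\begin{thm}[{\cite[Theorem 1.1]{FLH18}}]\label{thm: norm}
Let $[X,\omega]$ be a qlc pair with $X$ irreducible, and let
$\nu\colon\bar X\to X$ be the normalization. Then $[\bar X,\nu^*\omega]$
has a qlc structure such that $\nu$ maps qlc centers onto qlc centers and
\[
\nqklt(\bar X,\nu^*\omega)=\nu^{-1}(\nqklt(X,\omega)).
\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.7]{Fuj22}}]\label{thm: str}
Let $[X,\omega]$ be a qlc pair with $X$ a normal variety. There is a
projective birational morphism $\mu\colon V\to X$ from a smooth
quasi-projective variety such that
\[
\mu^*\omega\sim_\R K_V+B+M.
\]
Here $B$ is a subboundary with simple normal crossing support, $B^{<0}$
is $\mu$-exceptional, $\mu(B^{=1})=\nqklt(X,\omega)$, and $M$ is a
potentially nef $\R$-divisor. In particular, $M$ has nonnegative degree
on every complete curve in $V$.
\end{thm}

Our induction ends at the following case.

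\begin{thm}[{\cite[Theorem 1.1]{Tak00}}]\label{thm: klt}
If $(X,\Delta)$ is a projective klt pair and $-(K_X+\Delta)$ is ample,
then $X$ is simply connected.
\end{thm}

We also use the $L^2$ estimate of H\"ormander and Andreotti--Vesentini.
The metric in the statement need not be complete.

\begin{thm}[{see \cite[Chapter VIII, \S 6]{Dem}}]\label{thm: dbar}
Let $S$ be an $n$-dimensional Stein manifold with a K\"ahler form
$\eta$, and let $(L,h)$ be a line bundle with a smooth Hermitian metric
of curvature $\geq\eta$. If $\alpha$ is a square integrable
$\bar\partial$-closed $L$-valued $(n,1)$-form, then
$\alpha=\bar\partial u$ for a square integrable $L$-valued $(n,0)$-form
$u$.
\end{thm}

Finally, recall that a scheme can be triangulated so that finitely many
given closed subschemes are subcomplexes. Hence a closed subscheme is a
deformation retract of an open neighborhood. Moreover, Smale's Vietoris
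theorem (\cite{Sma57}) applies to a proper surjective morphism
$f\colon X\to Y$ of connected schemes and gives:
\begin{enumerate}
\item[(d)] if the fibers of $f$ are connected, then
$\pi_1(X)\to\pi_1(Y)$ is surjective;
\item[(e)] if they are simply connected, then $\pi_1(X)\to\pi_1(Y)$ is
bijective and $\pi_2(X)\to\pi_2(Y)$ is surjective.
\end{enumerate}

\section{Proof}
We first record how the strata meet a fiber.

\begin{lem}\label{lem: conn}
Let $[X,\omega]$ be a qlc pair and $f\colon X\to Y$ a projective
morphism such that $-\omega$ is nef and log big over $Y$. Let $W$ be a
union of qlc strata and $F$ a connected component of a fiber $f^{-1}(y)$.
Then $W\cap F$ is empty or connected.
\end{lem}

\begin{proof}
By (c), the map $f_*\mo_X\to f_*\mo_W$ is surjective. Hence
\[
\Spec_Y f_*\mo_W\longrightarrow\Spec_Y f_*\mo_X
\]
is a closed immersion. The points over $y$ of these two schemes are the
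connected components of $W\cap f^{-1}(y)$ and of $f^{-1}(y)$
respectively. So $F$ contains at most one connected component of
$W\cap f^{-1}(y)$.
\end{proof}

The next lemma is the analytic step.

\begin{lem}\label{lem: L2}
Let $f\colon X\to Y$ be a projective surjective morphism from a normal
variety to an affine variety, and let $F=f^{-1}(y)$ be a connected fiber.
Let $\mu\colon V\to X$ be a projective birational morphism from a smooth
variety, and let $B$ be a subboundary on $V$ with simple normal crossing
support. Assume that $B^{<0}$ is $\mu$-exceptional and that $-(K_V+B)$ is
nef and big over $Y$. Put $N=\mu(B^{=1})$. If $N\cap F$ is simply
connected, then so is $F$.
\end{lem}

\begin{proof}
Let $n=\dim X$ and $\Gamma=\pi_1(F)$, and let $\tilde F\to F$ be the
universal covering. We construct a holomorphic function near $\tilde F$
which separates one lift of $N\cap F$ from the others, and then show that
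it is constant on $\tilde F$.

\medskip
\noindent\emph{Step 1: a singular metric.}
Put $A=\lceil -B^{<0}\rceil$ and $D=A+B$. Then $A$ is effective,
$\mu$-exceptional and has no component in common with $B^{=1}$. The
divisor $D$ is effective and $\lfloor D\rfloor=B^{=1}$. Since $Y$ is
affine, Kodaira's lemma gives an effective $\R$-divisor $G$ such that
\[
-(K_V+B)\sim_\R H+\varepsilon G
\]
for every small $\varepsilon>0$, with $H$ an ample $\R$-divisor depending
on $\varepsilon$. Fix $\varepsilon$ so that $(V,D+\varepsilon G)$ is klt
outside $B^{=1}$.

Let $L=\mo_V(A-K_V)$. As $A-K_V\sim_\R H+D+\varepsilon G$, there is a
singular Hermitian metric $h$ on $L$ whose curvature current is
$\eta+[D+\varepsilon G]$, where $\eta$ is a K\"ahler form on $V$. If
$D+\varepsilon G=\sum_i d_iD_i$ and $z_i$ is a local equation of $D_i$,
then locally $h$ is a smooth metric times $\prod_i|z_i|^{-2d_i}$. Thus:
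\begin{itemize}
\item[(1)] $h$ is locally bounded below by a smooth metric;
\item[(2)] $h$ is locally integrable outside $B^{=1}$;
\item[(3)] a holomorphic $L$-valued $n$-form which is locally square
integrable for $h$ vanishes along $B^{=1}$.
\end{itemize}
We regard the canonical section $s$ of $\mo_V(A)$ as a holomorphic
$L$-valued $n$-form.

\medskip
\noindent\emph{Step 2: a covering.}
Take an open neighborhood $\Omega$ of $F$ in $X$ which retracts onto
$F$. Pulling back $\tilde F$, we obtain a Galois covering
$p\colon\tilde\Omega\to\Omega$ with group $\Gamma$ and
$p^{-1}(F)=\tilde F$. Since $N\cap F$ is simply connected, $p$ is trivial
over some open neighborhood $\Omega_1\subset\Omega$ of $N\cap F$. Fix one
sheet $\tilde\Omega_1$ over $\Omega_1$.

Both $f$ and $f|_N$ are proper. So there is a Stein open neighborhood $U$
of $y$, with compact closure $\bar U$, such that
\[
f^{-1}(\bar U)\subset\Omega\quad\text{and}\quad
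N\cap f^{-1}(\bar U)\subset\Omega_1 .
\]
Put $\tilde X=p^{-1}(f^{-1}(U))$ and $\tilde V=V\times_X\tilde X$. Then
$\tilde X$ is a normal analytic space, $\tilde V\to\tilde X$ is a
resolution, and $\tilde V$ is a covering space of
$V_U=(f\circ\mu)^{-1}(U)$. We pull back $L$, $h$, $\eta$ and $s$ to
$\tilde V$ without changing the notation.

Choose a smooth function $\chi$ on $V$ with compact support in
$\mu^{-1}(\Omega_1)$ which equals $1$ near the compact set
$\mu^{-1}(N\cap f^{-1}(\bar U))$. Let $\tilde\chi$ be the smooth function
on $\tilde V$ which is the pullback of $\chi$ over $\tilde\Omega_1$ and
is $0$ elsewhere. The form
\[
\alpha=\bar\partial(\tilde\chi s)
\]
is supported on a single sheet, over a compact subset of $V$ disjoint
from $B^{=1}$. By (2), it is square integrable for $h$ and $\eta$.

\medskip
\noindent\emph{Step 3: a holomorphic function.}
Take an effective ample divisor $\Sigma$ on $V$ whose support contains
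$\supp(D+G)$. As $V$ is projective over the affine variety $Y$, the
complement $V\setminus\Sigma$ is affine. Hence $V_U\setminus\Sigma$ is
Stein, and so is its covering space $\tilde V\setminus\tilde\Sigma$,
where $\tilde\Sigma$ is the preimage of $\Sigma$. There $h$ is smooth
with curvature $\eta$. Theorem~\ref{thm: dbar} gives an $L$-valued
$(n,0)$-form $u$ on $\tilde V\setminus\tilde\Sigma$, square integrable
for $h$, with $\bar\partial u=\alpha$.

The form $\sigma=\tilde\chi s-u$ is holomorphic outside $\tilde\Sigma$.
By (1), it is locally square integrable on $\tilde V$ for a smooth
metric, so it extends holomorphically to $\tilde V$. The meromorphic
function $\sigma/s$ has poles only on exceptional divisors. Since
$\tilde X$ is normal, $\sigma/s$ is the pullback of a holomorphic function
$\varphi$ on $\tilde X$.

Near the preimage of $B^{=1}$, the function $\tilde\chi$ is locally
constant, so $u=(\tilde\chi-\varphi)s$ is holomorphic. By (3), it vanishes
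along this preimage, while $s$ vanishes on none of its components. Thus
$\varphi=\tilde\chi$ there. Since $\mu(B^{=1})=N$, we obtain
\begin{equation}\label{eq: values}
\varphi=
\begin{cases}
1&\text{on } p^{-1}(N\cap F)\cap\tilde\Omega_1,\\
0&\text{on } p^{-1}(N\cap F)\setminus\tilde\Omega_1.
\end{cases}
\end{equation}

\medskip
\noindent\emph{Step 4: the maximum principle.}
We claim that $|\varphi|$ attains a maximum on $\tilde F$. This is clear
if $\Gamma$ is finite. Otherwise, let $O'\Subset O\subset f^{-1}(U)$ be
open sets such that $p$ is trivial over $O$. Let $\varphi_\gamma$, for
$\gamma\in\Gamma$, be the functions on $O$ induced by $\varphi$ on the
sheets. Fix a smooth metric $h_0$ on $L$ over $V$. Since $V_U$ is
relatively compact, $u$ is square integrable on $\tilde V$ for $h_0$ by
(1). The same holds for $\tilde\chi s$, which lives on one sheet.
Therefore
\[
\sum_{\gamma\in\Gamma}\int_{\mu^{-1}(O)}
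|(\varphi_\gamma\circ\mu)\,s|^2_{h_0}<\infty .
\]
By the mean value inequality, $(\varphi_\gamma\circ\mu)s$ tends to $0$
locally uniformly as $\gamma$ leaves every finite subset of $\Gamma$. The
maximum principle on small discs whose boundaries avoid $A$ shows that
$\varphi_\gamma\circ\mu$ does as well. As $\mu$ is proper and surjective,
$\varphi_\gamma$ tends to $0$ uniformly on $O'$. Finitely many such sets
$O'$ cover $F$. Hence $\varphi$ tends to $0$ at infinity on $\tilde F$,
which proves the claim.

Now $\tilde F$ is a connected analytic space, so $\varphi$ is constant on
it. Since $N\cap F$ is nonempty, \eqref{eq: values} shows that $p$ has
only one sheet. Thus $\Gamma=1$.
\end{proof}

If the fiber misses all qlc centers, we create one.

\begin{lem}\label{lem: center}
Let $[X,\omega]$ be a qlc pair with $X$ a normal variety and
$\nqklt(X,\omega)=\emptyset$. Let $f\colon X\to Y$ be a projective
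surjective morphism to an affine variety such that $-\omega$ is nef and
big over $Y$.
\begin{enumerate}
\item[(i)] There is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample.
\item[(ii)] Let $\dim Y>0$ and $y\in Y$. After shrinking $Y$ around $y$,
there is an lc pair $(X,\Delta')$, with $-(K_X+\Delta')$ ample, which has
an lc center meeting $f^{-1}(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\mu\colon V\to X$, $B$ and $M$ as in Theorem~\ref{thm: str}. Then
$(V,B)$ is sub-klt, and $-(K_V+B)\sim_\R M-\mu^*\omega$ is nef and big
over $Y$. By Kodaira's lemma we can write $-(K_V+B)\sim_\R H+G$ with $H$
ample, $G$ effective and $(V,B+G)$ sub-klt. Let $P$ be an ample Cartier
divisor on $X$, and choose $\delta>0$ so that $H-\delta\mu^*P$ is ample.
Choose an effective $H'\sim_\R H-\delta\mu^*P$ such that $(V,B+G+H')$ is
sub-klt. Then
\[
K_V+B+G+H'\sim_\R-\delta\mu^*P .
\]
The divisor $\Delta=\mu_*(B+G+H')$ is effective because $B^{<0}$ is
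exceptional. It satisfies $K_X+\Delta\sim_\R-\delta P$ and
$\mu^*(K_X+\Delta)=K_V+B+G+H'$. This proves (i).

For (ii), take a nonzero regular function $t$ on $Y$ with $t(y)=0$, and
let $T$ be the divisor of $t\circ f$. Let $c$ be the largest number such
that $(X,\Delta+cT)$ is lc along $f^{-1}(y)$, and put
$\Delta'=\Delta+cT$. The non-lc locus of $(X,\Delta')$ has closed image
in $Y$, which avoids $y$, so we may remove it by shrinking $Y$. By the
maximality of $c$, some lc center meets $f^{-1}(y)$. Finally,
$-(K_X+\Delta')$ is ample because $T\sim0$.
\end{proof}

We can now carry out the induction. Disconnected fibers have to be
allowed, since they may appear after normalization.

\begin{thm}\label{thm: fiber}
Let $[X,\omega]$ be a qlc pair and $f\colon X\to Y$ a projective
morphism such that $-\omega$ is nef and log big over $Y$. Then every
connected component $F$ of a fiber $f^{-1}(y)$ is simply connected.
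\end{thm}

\begin{proof}
We use induction on $n=\dim X$, the case $n=0$ being trivial. Put
$E=\nqklt(X,\omega)$. By (b), $[E,\omega|_E]$ is a qlc pair of dimension
less than $n$, and $-\omega|_E$ is nef and log big over $Y$.
Lemma~\ref{lem: conn} and the induction hypothesis show that
\begin{equation}\label{eq: ind}
E\cap F\ \text{is empty or simply connected.}
\end{equation}

Suppose first that $X$ is a normal variety. Taking the Stein
factorization and shrinking the base, we may assume that $Y$ is an affine
variety, $f$ is surjective and $F=f^{-1}(y)$.

Assume that $E\cap F\neq\emptyset$, and take $\mu\colon V\to X$, $B$ and
$M$ as in Theorem~\ref{thm: str}. Then
$-(K_V+B)\sim_\R M-\mu^*\omega$ is nef and big over $Y$, and
$\mu(B^{=1})=E$. By \eqref{eq: ind} and Lemma~\ref{lem: L2}, $F$ is
simply connected.

Assume that $E\cap F=\emptyset$. After shrinking $Y$ we have
$E=\emptyset$. If $Y$ is a point, then $F=X$ is simply connected by
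Lemma~\ref{lem: center}\,(i) and Theorem~\ref{thm: klt}. Otherwise we
replace $\omega$ by the divisor $K_X+\Delta'$ of
Lemma~\ref{lem: center}\,(ii). The new qlc pair has a qlc center meeting
$F$, so the preceding paragraph applies to it. This settles the case of
normal varieties of dimension $n$.

Now let $X$ be arbitrary, with irreducible components $X_j$. By (a) and
(b), each $[X_j,\omega|_{X_j}]$ is a qlc pair with
$\nqklt(X_j,\omega|_{X_j})=E\cap X_j$. Let
\[
\nu\colon\bar X=\coprod_j\bar X_j\longrightarrow X
\]
be the normalization, which is an isomorphism over $X\setminus E$. By
Theorem~\ref{thm: norm}, each $[\bar X_j,\nu^*\omega]$ is a qlc pair whose
qlc centers have union $\nu^{-1}(E)\cap\bar X_j$. Each of its qlc strata
is finite over a qlc stratum of $X$, so $-\nu^*\omega$ is nef and log big
over $Y$.

Let $F_1,\dots,F_r$ be the connected components of $\nu^{-1}(F)$. Each
is a connected component of a fiber of some $\bar X_j\to Y$, and is
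therefore simply connected. If $E\cap F=\emptyset$, then $F\cong F_1$ and
we are done. So assume that $E\cap F\neq\emptyset$, and put
$E_i=F_i\cap\nu^{-1}(E)$. If some $E_i$ were empty, then $\nu(F_i)$ would
be an open and closed subset of $F$ disjoint from $E$, which is
impossible. Thus each $E_i$ is nonempty, and it is connected by
Lemma~\ref{lem: conn}.

Attach $F_1,\dots,F_r$ to $E\cap F$ along the maps
$\nu\colon E_i\to E\cap F$. The resulting compact space maps continuously
and bijectively to $F$, so it is homeomorphic to $F$. Since $E_i$ is a
connected subcomplex of $F_i$, the van Kampen theorem shows that attaching
$F_i$ to a connected space $T$ replaces $\pi_1(T)$ by
\[
\pi_1(T)*_{\pi_1(E_i)}\pi_1(F_i).
\]
We have $\pi_1(F_i)=1$ for all $i$, and $\pi_1(E\cap F)=1$ by
\eqref{eq: ind}. Hence $\pi_1(F)=1$.
\end{proof}

Together with (e), this gives the following corollary.

\begin{cor}\label{cor: pi}
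In the situation of Theorem~\ref{thm: main}, assume that $X$ is
connected. Then $\pi_1(X)\to\pi_1(Y)$ is bijective and
$\pi_2(X)\to\pi_2(Y)$ is surjective.
\end{cor}

\begin{rmk}\label{rem: big}
Log bigness cannot be weakened to bigness. Let $X\to Y$ be the blow-up of
the vertex of the cone over a smooth plane cubic, with exceptional curve
$E$. Then $(X,E)$ is lc and $-(K_X+E)$ is nef and big over $Y$, but the
fiber $E$ is an elliptic curve.
\end{rmk}

\begin{proof}[Proof of Corollary~\ref{cor: mmp}]
Assertion (i) is a special case of Corollary~\ref{cor: pi}. In (ii), the
fibers of $f^+$ are connected. By (d) and (i), we obtain a surjection
\[
\pi_1(X^+)\longrightarrow\pi_1(Y)\cong\pi_1(X).
\]

Assume that $\exc(f)$ contains no lc center. By (e), it suffices to show
that the fibers of $f^+$ are simply connected, and for this we may assume
that $Y$ is affine. Take a general effective $\R$-divisor
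$A\sim_\R-(K_X+\Delta)$ with small coefficients. Then $(X,\Delta+A)$ is
lc, with the same lc centers as $(X,\Delta)$. Let $\Theta^+$ be the strict
transform of $\Delta+A$ on $X^+$. Since $K_X+\Delta+A\sim_\R0$, we have
$K_{X^+}+\Theta^+\sim_\R0$, and the pairs $(X,\Delta+A)$ and
$(X^+,\Theta^+)$ have the same discrepancies. In particular,
$(X^+,\Theta^+)$ is lc.

Both $f$ and $f^+$ are isomorphisms over $Y\setminus f(\exc(f))$. The
generic point of every lc center of $(X,\Delta+A)$ lies over this open
set, so the same is true for $(X^+,\Theta^+)$. Thus $f^+$ is birational on
$X^+$ and on each of its lc centers. It follows that
$-(K_{X^+}+\Theta^+)\sim_\R0$ is nef and log big over $Y$, and
Theorem~\ref{thm: fiber} applies to $f^+$.
\end{proof}

We close with flips that change the fundamental group. They come from
the standard construction of flips by cones over products.

\begin{ex}\label{ex: flip}
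Let $W$ be a connected projective slc scheme of positive dimension with
$K_W\sim0$, and let $L$ be an ample line bundle on $W$. Put
\[
X^+=\PP_W(\mo_W\oplus L\oplus L),
\]
and let $W_0\subset X^+$ be the section with normal bundle
$L^{-1}\oplus L^{-1}$. The blow-up of $W_0$ is
\[
P=\PP_{W\times\PP^1}\bigl(\mo\oplus(L\boxtimes\mo_{\PP^1}(1))\bigr).
\]
Its exceptional divisor $S\cong W\times\PP^1$ is the negative section.
Contracting $S$ onto $\PP^1$ gives a morphism $\rho\colon P\to X$, where
\[
X=\Proj_{\PP^1}\bigoplus_{k\geq0}\ \bigoplus_{0\leq i\leq k}
H^0(W,L^i)\otimes\mo_{\PP^1}(i).
\]
Contracting $S$ to a point gives a projective cone $Y$ over
$W\times\PP^1$. We obtain small contractions $f\colon X\to Y$ and
$f^+\colon X^+\to Y$, with exceptional loci $C=\rho(S)\cong\PP^1$ and
$W_0$.

The scheme $X$ is a Zariski locally trivial bundle over $\PP^1$ whose
fiber is the projective cone over $(W,L)$. It is demi-normal, since the
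section ring of $L$ has depth at least two at the vertex. Near $S$, the
divisor $K_P+S$ is linearly equivalent to the pullback of $K_{\PP^1}$.
Hence $K_X$ is Cartier and $K_P+S=\rho^*K_X$. As $(P,S)$ is slc, so is
$X$. Moreover,
\[
K_X\cdot C=-2\quad\text{and}\quad \mo_{W_0}(K_{X^+})\cong L^2 .
\]
Thus $f^+$ is the flip of $f$.

The projective cone over $(W,L)$ is homeomorphic to the Thom space of a
complex line bundle over the connected space $W$, so it is simply
connected. Therefore
\[
\pi_1(X)=1\quad\text{and}\quad\pi_1(X^+)\cong\pi_1(W).
\]
If $W$ is an elliptic curve, then $X$ is a simply connected lc threefold,
and its flip $X^+$ is smooth with fundamental group $\Z^2$.

Finally, let $\Gamma$ be any finitely presented group. Choose a
triangulation $K$ of a closed oriented smooth $4$-manifold with
fundamental group $\Gamma$, and let $W$ be the union of the coordinate
subspaces of a projective space given by the simplices of $K$. Then $W$ is
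Gorenstein with $K_W\sim0$ (\cite[Theorem~6.1]{BE91}). It is slc, since it
is nodal in codimension one and its normalization consists of copies of
$\PP^4$ with the coordinate hyperplanes as conductor. The covering of $W$
by its irreducible components and the covering of $K$ by its maximal
simplices have the same nerve. In both, all nonempty intersections are
simply connected. The van Kampen theorem gives $\pi_1(W)\cong\Gamma$, and
so $\pi_1(X^+)\cong\Gamma$.
\end{ex}

\end{document}
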